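\documentclass[12pt,a4paper]{amsart}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=17pt

\title[Invariant measures and periodic points]{Invariant measures and periodic points on uniquely arcwise connected continua}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short direct proof of the theorem of Shi and Ye that a countable amenable group acting on a uniquely arcwise connected continuum has an orbit with at most two points. The proof applies to every group preserving a Borel probability measure on a uniquely arcwise connected Polish space.
\end{abstract}
\maketitle

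\section{Introduction}

This section fixes the terminology, recalls the earlier work and states the theorem to be proved.

\subsection{Basic notions}
All group actions in this paper are by homeomorphisms. Suppose that a group $G$ acts on a space $X$. A point $x\in X$ is a {\it periodic point of order $n$} if its orbit $Gx$ has exactly $n$ elements. A Borel measure $\mu$ on $X$ is {\it $G$-invariant} if $g_*\mu=\mu$ for all $g\in G$.

A countable group $G$ is {\it amenable} if it has nonempty finite subsets $F_1,F_2,\dots$ with $|gF_i\bigtriangleup F_i|/|F_i|\to 0$ for each $g\in G$. When such a group acts on a nonempty compact metric space $X$, it preserves a Borel probability measure: fix $x\in X$ and take any weak$^*$ limit point of the averages $|F_i|^{-1}\sum_{g\in F_i}\delta_{gx}$.

A {\it Polish space} is a separable, completely metrizable space. A {\it continuum} is a nonempty compact connected metric space, so every continuum is Polish. An {\it arc} is a homeomorphic copy of $[0,1]$, and a {\it path} in $X$ is a continuous map $[0,1]\to X$. We call $X$ {\it uniquely arcwise connected} if any two distinct points $x,y\in X$ are the end points of exactly one arc in $X$. This arc is written $[x,y]$, and we put $[x,x]=\{x\}$. A uniquely arcwise connected continuum which is locally connected is called a {\it dendrite}.

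The following standard example will serve as an illustration. It is not used in the proofs.

\begin{exa}\label{warsaw}
The {\it Warsaw circle} $W$ consists of the closure of the curve $\{(t,\sin\frac1t):0<t\leq 1\}$ and an arc from $(0,-1)$ to $(1,\sin 1)$ which meets this closure nowhere else. It is a uniquely arcwise connected continuum. There is a continuous bijection $\phi:[0,+\infty)\to W$ with $\phi(0)=(0,1)$, and the arcs of $W$ are the sets $\phi([s,t])$, $s<t$. In contrast with a dendrite, $W$ stays connected when any one point is removed.
\end{exa}

\subsection{Backgrounds and the main theorem}
Answering a question of Bing \cite{Bi}, Mohler \cite{Moh} showed in 1975 that uniquely arcwise connected continua have the fixed point property for homeomorphisms. On these continua, Shi and Sun \cite{SS} found fixed points for nilpotent groups in 2009, and Shi and Zhou \cite{SZ} found periodic points of order $\leq 2$ for solvable groups in 2010. Shi and Ye then treated amenable groups, first on dendrites \cite{SY1} and afterwards in general.

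\begin{thm}[{Shi and Ye \cite[Theorem 1.2]{SY2}}]\label{main-th}
Let $G$ be a countable amenable group acting on a uniquely arcwise connected continuum $X$. Then $X$ contains a periodic point of order $\leq 2$.
\end{thm}

The proof in \cite{SY2}, which is the only one we know of, is a reduction to dendrites. The convex hull of an orbit is given a new metric, its completion is shown to be a dendrite, and the action is extended to it so that \cite{SY1} applies. The periodic point so obtained may lie outside $X$. This case is settled for finitely generated groups by an analysis of oscillating rays and lines, with the help of an invariant measure, and for the other groups by compactness.

Duchesne and Monod \cite[Propositions 3.2 and 3.3]{DM} gave a short proof for dendrites, by assigning a set of one or two points to each probability measure in an equivariant way. Their construction uses the separation of points by cut points and a Helly theorem for closed connected sets. Both properties already fail for the Warsaw circle. Thus their argument replaces the appeal to \cite{SY1}, but leaves the rest of the reduction in place.

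We prove Theorem \ref{main-th} by finding the invariant set directly in $X$. This gives the following more general statement.

\begin{thm}\label{measure-th}
Let a group $G$ act on a uniquely arcwise connected Polish space $X$. If there is a $G$-invariant Borel probability measure on $X$, then $X$ contains a periodic point of order $\leq 2$.
\end{thm}

The idea is to start at any point and move away from it for as long as at least half of the mass lies ahead. By countable additivity, there is a last point that can be reached. Two different last points have disjoint sets ahead of them, so there are at most two such points in all, and the group permutes them. No auxiliary dendrite, no fixed point theorem and no classification of rays is needed. Apart from Zorn's lemma, the proof of Theorem \ref{measure-th} quotes only textbook facts: a path contains an arc, the space of paths is Polish, and analytic sets are measurable.

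Several ingredients come from earlier work. The plan of attaching one or two points to a measure by comparing masses with $\frac12$ is that of \cite{DM}. It is a form of the classical centroid, or median, of a tree (see \cite{Jo} and \cite[Section 5.3]{EP}). The use of invariant measures and analytic sets on these continua is due to Mohler \cite{Moh}; see also Vejnar \cite{Ve}. The proof in \cite{SY2} relies on Mohler's measurability result too. Ordering a space by the arcs from a base point is also a classical device. What we add is the pair of arguments in Section 3, which need neither local connectedness nor compactness.

Section 2 collects the elementary properties of the sets ``ahead of a point'', which we call shadows. Section 3 shows that last points exist and have disjoint shadows. The two theorems are deduced in Section 4.

\section{Preliminaries}
In this section and the next, $X$ is a uniquely arcwise connected Polish space and $\mu$ is a Borel probability measure on $X$. The completion of $\mu$ is also denoted by $\mu$.

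\subsection{Shadows}
A path connected Hausdorff space is arcwise connected \cite[Corollary 31.6]{Wi}. Applying this to the image of a path, we see that every path in $X$ from $u$ to $w$ passes through all points of $[u,w]$. In particular,
\begin{equation}\label{triangle}
[u,w]\subset [u,v]\cup [v,w]\qquad\text{for all } u,v,w\in X.
\end{equation}

For $p\in X$, write $x\leq_p y$ if $x\in[p,y]$, that is, if $[p,x]\subset[p,y]$. This is a partial order on $X$, and on each arc $[p,y]$ it is the natural linear order starting from $p$. The {\it shadow} of $x$ seen from $p$ is
$$
S(p,x)=\{y\in X: x\in[p,y]\}.
$$
Note that $S(p,p)=X$, and that $x\leq_p x'$ implies $S(p,x)\supset S(p,x')$.

\begin{lem}\label{shadow}
Let $p,q,x\in X$.
\begin{enumerate}[\rm (1)]
\item If $x\notin[p,q]$, then $S(p,x)=S(q,x)$.
\item If $x\in[p,q]$, then $S(p,x)\cup S(q,x)=X$.
\item If $p\neq q$, then $S(p,q)\cap S(q,p)=\emptyset$.
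\end{enumerate}
\end{lem}
\begin{proof}
Let $y\in X$. By \eqref{triangle}, the point $x$ cannot belong to exactly one of the three sets $[p,q]$, $[p,y]$, $[q,y]$. This gives (1) and (2). If $y\in S(p,q)\cap S(q,p)$, then $q\leq_y p$ and $p\leq_y q$, so $p=q$. This gives (3).
\end{proof}

\subsection{Measurability}
Shadows need not be closed. In Example \ref{warsaw}, for instance, $S(\phi(0),\phi(t))=\phi([t,+\infty))$ is not closed for any $t>0$. To measure them we use Lusin's theorem on analytic sets.

\begin{thm}[{\cite[Theorem 21.10]{Ke}}]\label{lusin}
If $f:P\to Z$ is a continuous map between Polish spaces and $U\subset P$ is a Borel set, then $f(U)$ is measurable for the completion of every Borel probability measure on $Z$.
\end{thm}

\begin{lem}\label{measurable}
Every shadow $S(p,x)$ is $\mu$-measurable.
\end{lem}
\begin{proof}
The paths $\gamma$ in $X$ with $\gamma(0)=p$ form a Polish space $P$ under uniform convergence \cite[Theorem 4.19]{Ke}. Those which avoid $x$ form an open set $U\subset P$. Now $x\notin[p,y]$ if and only if some path from $p$ to $y$ avoids $x$. So $X\setminus S(p,x)$ is the image of $U$ under the continuous map $\gamma\mapsto\gamma(1)$, and Theorem \ref{lusin} applies.
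\end{proof}

\section{The last points of a measure}
We now define the points which will turn out to be periodic, and prove the two facts about them that we need.

\begin{defin}
For $p\in X$, let
$$
K_p=\{x\in X:\mu(S(p,x))\geq\tfrac12\}.
$$
A {\it last point of $K_p$} is an element of $K_p$ which is maximal for $\leq_p$. We denote by $E(\mu)$ the set of all points which are last points of $K_p$ for at least one $p\in X$.
\end{defin}

\begin{exa}
In Example \ref{warsaw}, let $\mu=\phi_*\nu$ for a Borel probability measure $\nu$ on $[0,+\infty)$. Then $E(\mu)=\{\phi(m_-),\phi(m_+)\}$, where $m_-$ and $m_+$ are the smallest and the largest median of $\nu$.
\end{exa}

\begin{prop}\label{existence}
For every $p\in X$, the set $K_p$ has a last point.
\end{prop}
\begin{proof}
We have $p\in K_p$. By Zorn's lemma, it suffices to find an upper bound in $K_p$ for a given nonempty chain $C\subset K_p$.

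Since $X$ is separable and metrizable, $C$ has a countable subset $D$ which is dense in $C$ for the topology of $X$. Put
$$
Y=\bigcap_{d\in D}S(p,d).
$$
These countably many shadows are totally ordered by inclusion, and each has measure $\geq\frac12$. Hence $\mu(Y)\geq\frac12$, and in particular $Y\neq\emptyset$.

For each $y\in Y$, the closed set $[p,y]$ contains $D$, and so it contains $C$. The intersection $\bigcap_{y\in Y}[p,y]$ is a nonempty closed initial segment of any one of the sets $[p,y]$, $y\in Y$. It therefore equals $[p,b]$ for some $b\in X$. Since $C\subset[p,b]$, the point $b$ is an upper bound of $C$. Since $Y\subset S(p,b)$, it belongs to $K_p$.
\end{proof}

\begin{prop}\label{disjoint}
Let $a$ be a last point of $K_p$ and let $b$ be a last point of $K_q$. If $a\neq b$, then $S(p,a)\cap S(q,b)=\emptyset$.
\end{prop}
\begin{proof}
We first observe that, for every $c\neq a$,
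\begin{equation}\label{behind}
\mu(S(a,c))\geq\tfrac12\quad\Longrightarrow\quad a\notin[p,c].
\end{equation}
Indeed, suppose that $a\in[p,c]$, that is, $a<_p c$. Then $c\notin[p,a]$, so $S(a,c)=S(p,c)$ by Lemma \ref{shadow}(1). This set has measure $<\frac12$, because $c\notin K_p$ by the maximality of $a$. This proves \eqref{behind}, and the same holds with $(q,b)$ in place of $(p,a)$.

Choose $c\in[a,b]\setminus\{a,b\}$. By Lemma \ref{shadow}(2), one of $S(a,c)$ and $S(b,c)$ has measure $\geq\frac12$. By symmetry, we may assume that it is $S(a,c)$. Then $a\notin[p,c]$ by \eqref{behind}. As $a\notin[c,b]$, it follows from \eqref{triangle} that $a\notin[p,b]$, and Lemma \ref{shadow}(1) gives
$$
S(p,a)=S(b,a).
$$
In particular $\mu(S(b,a))\geq\frac12$. Now \eqref{behind}, applied to $(q,b)$ and the point $a\neq b$, shows that $b\notin[q,a]$. Lemma \ref{shadow}(1) then gives
$$
S(q,b)=S(a,b).
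$$
The sets $S(b,a)$ and $S(a,b)$ are disjoint by Lemma \ref{shadow}(3).
\end{proof}

\section{Proof of the main theorem}
It remains to combine the two propositions.

\begin{proof}[Proof of Theorem \ref{measure-th}]
Let $\mu$ be a $G$-invariant Borel probability measure on $X$. The set $E(\mu)$ is nonempty by Proposition \ref{existence}. It has at most two points, since by Proposition \ref{disjoint} three distinct points would give three pairwise disjoint sets of measure $\geq\frac12$.

Let $g\in G$. By the uniqueness of arcs, $g([x,y])=[gx,gy]$ for all $x,y\in X$. So $g$ carries the order $\leq_p$ to $\leq_{gp}$, and $g(S(p,x))=S(gp,gx)$. Since $g$ preserves $\mu$ and hence its completion, it maps $K_p$ onto $K_{gp}$, and the last points of $K_p$ to those of $K_{gp}$. Thus $E(\mu)$ is $G$-invariant, and each of its points is periodic of order $\leq 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-th}]
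The continuum $X$ is a Polish space. Since $X$ is compact and $G$ is amenable, $X$ carries a $G$-invariant Borel probability measure. So Theorem \ref{measure-th} applies.
\end{proof}

We close with two remarks. First, the bound $2$ is attained, as is well known: the solvable group generated by $t\mapsto t+1$ and $t\mapsto -t$ acts on the arc $[-\infty,+\infty]$ with no fixed point. Second, a finite orbit carries an invariant probability measure. Hence, for any group acting on a uniquely arcwise connected Polish space, the existence of an invariant Borel probability measure, of a periodic point, and of a periodic point of order $\leq 2$ are equivalent. For dendrites this is contained in \cite[Proposition 3.2]{DM}. For continua, the final remark of \cite{SY2} obtains periodic points from an invariant measure under an additional assumption on all actions of the group on dendrites. Theorem \ref{measure-th} shows that this assumption is unnecessary.

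\end{document}
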